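# An exponentially accurate method for the quantum constraint of lattice-refined models in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice refinement turns the quantum constraint of loop quantum cosmology into a difference equation with position-dependent steps. Existing solvers interpolate between lattice sites and estimate only the local error. We give an iterative method with a proved global error bound, for arbitrary analytic refinements of the isotropic model and the Schwarzschild interior. After $m$ sweeps the error is $O(e^{-m})$, down to $e^{-c/\epsilon}$ for steps of size $\epsilon$, at a cost polynomial in $m$. We also prove a sharp stability criterion for the full variable-step equation, $\mu\delta_\tau\le4\tau\delta_\mu$. The computed wave-function is exponentially close to an exact solution on each side of the critical curve. For every power-law refinement one exact solution serves for both sides, so the instability does not remove the pre-classical solutions. Finally, we separate the continuum motion of a wave-packet from its lattice corrections.

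## I. Introduction

In loop quantum cosmology holonomies act as shift operators, and the Hamiltonian constraint is a difference equation. With constant shifts it can be unstable where classical behaviour is expected [1]. Lattice refinement addresses this by letting the shifts depend on the triad [2]. The stencils at different points then no longer fit onto one lattice, and direct iteration requires values that have not been computed.

Sabharwal and Khanna supplied these values by local fitting [3]. Nelson and Sakellariadou used Taylor expansions and took the first omitted term as an error estimate [4]. They also found numerically the stability thresholds of a family of refinements. Later work on the Schwarzschild interior with constant steps includes a von Neumann analysis [5] and a basis function method, in which the instability reappeared [6]. Ref. [7] reviews the earlier literature. To our knowledge, no bound is known on the distance between such a computed wave-function and an exact solution of a generic refined constraint. The known stability criteria rest on frozen coefficients or on numerical evidence.

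In this paper we fill both gaps. We first show, in one dimension, that a refined constraint can be exponentially unstable while passing the von Neumann test. We then construct a method that does not step through the lattice, and state its global error bound (Theorem 1). Next we identify a smoothness class in which the von Neumann test is valid (Theorem 2), and derive the stability criterion for any refinement (Theorem 3). These tools yield exact solutions next to the computed ones, even in the unstable region. We end with the motion of wave-packets.

Several ingredients are borrowed. The algorithm combines defect correction [8] with Picard–Chebyshev iteration [9]. Its analysis uses shrinking complex domains and optimal truncation, as in averaging theory [10]. For constant steps, Dahlquist showed that an unstable scheme can converge on analytic data [11], and Fruchard and Schäfke constructed analytic solutions of ordinary difference equations with small step [12]. Gevrey stability of a discretisation of weakly hyperbolic systems is proved in Ref. [13], and our norms are of the type used in Ref. [14]. The additional difficulties here are that the shifts do not commute and that the region may contain both stable and unstable parts.

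## II. Elements of lattice-refined loop quantum cosmology

We use the constraints of Refs. [2, 4], on compact regions with $\mu,\tau>0$. Matter acts diagonally through a real-analytic function $\mathcal H$, into which constant factors are absorbed. The flat isotropic constraint is

$$
\frac{(\mu+\tilde\mu)^{3/2}-(\mu-\tilde\mu)^{3/2}}{\tilde\mu^{3}}\left[\Psi_{\mu+4\tilde\mu}-2\Psi_\mu+\Psi_{\mu-4\tilde\mu}\right]=-\mathcal H\Psi_\mu . \tag{2.1}
$$

For the Schwarzschild interior it is

$$
\begin{aligned}
&C_+\left[\Psi_{\mu+2\delta_\mu,\tau+2\delta_\tau}-\Psi_{\mu-2\delta_\mu,\tau+2\delta_\tau}\right]
+C_-\left[\Psi_{\mu-2\delta_\mu,\tau-2\delta_\tau}-\Psi_{\mu+2\delta_\mu,\tau-2\delta_\tau}\right]\\
&+C_0\left[(\mu+2\delta_\mu)\Psi_{\mu+4\delta_\mu,\tau}-2(1+2\gamma^2\delta_\mu^2)\mu\Psi_{\mu,\tau}+(\mu-2\delta_\mu)\Psi_{\mu-4\delta_\mu,\tau}\right]
=\delta_\tau\delta_\mu^2\mathcal H\Psi_{\mu,\tau},
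\end{aligned}\tag{2.2}
$$

where $\gamma$ is the Barbero–Immirzi parameter and

$$
C_\pm=2\delta_\mu\left(\sqrt{\tau\pm2\delta_\tau}+\sqrt\tau\right),\qquad C_0=\sqrt{\tau+\delta_\tau}-\sqrt{\tau-\delta_\tau}.
$$

A refinement model is a choice of positive real-analytic functions $a,b$, with

$$
\tilde\mu=\epsilon a(\mu)\qquad\text{or}\qquad \delta_\mu=\epsilon a(\mu,\tau),\quad \delta_\tau=\epsilon b(\mu,\tau).
$$

The small parameter $\epsilon$ can be the edge fraction $\delta$ of Ref. [2]. It can also describe large triads. If the steps in (2.2) are homogeneous of degree $-A$, rescaling a region of size $L$ to unit size gives $\epsilon=L^{-1-A}$ and replaces $\gamma$ by $\gamma L$. For this reason Theorem 1 allows $\gamma$ and $\mathcal H$ to depend on $\epsilon$.

Stability will be governed by the ratio

$$
r(\mu,\tau)=\frac{\mu\,\delta_\tau}{4\tau\,\delta_\mu}. \tag{2.3}
$$

An *exact solution on $K$* is a function, defined near $K$, that satisfies the constraint at every point of $K$. The letters $C,c$ denote positive constants that may change from line to line. They depend on the refinement and on the domains, but not on $\epsilon$, the initial data or the number of iterations.

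## III. Numerical solution of the difference equation

### A. One-dimensional case

An example shows why local estimates are not enough. Take $\mathcal H=0$ and the decreasing step $4\tilde\mu=\epsilon y$, where $y=\mu_*-\mu>0$. Then $y^{-\lambda}$ solves (2.1) if

$$
(1-\epsilon)^{-\lambda}+(1+\epsilon)^{-\lambda}=2. \tag{3.1}
$$

Put $l_1=-\ln(1-\epsilon)$, $l_2=-\ln(1-\epsilon^2)$ and $\lambda=(\vartheta+2\pi in)/l_1$, with $n$ the integer nearest to $l_1/2l_2$. As $\epsilon\to0$, the left side of (3.1) tends locally uniformly to $e^\vartheta-e^{-\vartheta}$. By Hurwitz's theorem there is a root with $e^\vartheta\to1+\sqrt2$ and $|\lambda|\sim\pi\epsilon^{-2}$.

This exact solution grows by a factor close to $1+\sqrt2$ at each step, although both von Neumann amplification factors equal $1$. A small residual therefore does not by itself imply a small error.

To set up our method, write (2.1) as $\mathcal L\Phi=0$, with $\Phi=\Psi$ and

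$$
\mathcal L=D_\epsilon-W,\qquad D_\epsilon\Phi=\frac{\Phi_{\mu+4\tilde\mu}-2\Phi_\mu+\Phi_{\mu-4\tilde\mu}}{16\tilde\mu^2},\qquad W=-\frac{\tilde\mu\,\mathcal H/16}{(\mu+\tilde\mu)^{3/2}-(\mu-\tilde\mu)^{3/2}}.
$$

Let $J$ denote double integration from a base point. Choose an analytic seed $\Phi_0$ with the desired value and slope there, and iterate

$$
\Phi_{j+1}=\Phi_j-J\mathcal L\Phi_j. \tag{3.2}
$$

Each sweep uses the exact difference operator and preserves the initial data.

We analyse (3.2) in a form that also covers later cases. Let $x\in\mathbb C^d$, and let $D$ be one of $\partial_1$, $\partial_1^2$, $\partial_1\partial_2$, of order $k$. Let $J$ be the corresponding $k$-fold integral from $x^0$, so that $DJ=1$. Two functions have the *same data* if their difference lies in the range of $J$. Suppose that

$$
D_\epsilon\Phi(x)=\epsilon^{-k}\sum_n c_n(x,\epsilon)\,\Phi(\phi_n(x,\epsilon))
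$$

is a finite sum, with $\phi_n(x,0)=x$ and $D_\epsilon\Phi\to D\Phi$ as $\epsilon\to0$.

Let $\Omega\ni x^0$ be a product of bounded convex open sets, $\Omega_s$ its $s$-neighbourhood in the maximum norm, and $|\Phi|_s=\sup_{\Omega_s}|\Phi|$. Assume that $c_n,\phi_n$ are holomorphic and bounded for $x\in\Omega_{3s_0}$ and small complex $\epsilon$. Assume also that $W,\Phi_0$ are holomorphic and bounded on $\Omega_{3s_0}$. Put

$$
\|\Phi\|=|\Phi|_{3s_0},\qquad w=1+\|W\|^{1/k}.
$$

**Lemma 1.** *There are constants $c_*,C$, independent of $W$, such that for $j\le c_*/\epsilon$,*

$$
|\Phi_{j+1}-\Phi_j|_0+|\mathcal L\Phi_j|_0\le
\begin{cases}e^{Cw}\|\Phi_0\|&\text{always},\\ Ce^{-j}\|\Phi_0\|&\text{if } j\ge Cw.\end{cases}
$$

*If $\Phi$ is a holomorphic solution of $\mathcal L\Phi=0$ with the same data as $\Phi_0$, then $|\Phi-\Phi_j|_0\le e^{-j}\|\Phi-\Phi_0\|$ for $Cw\le j\le c_*/\epsilon$.*

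*Proof.* Each sweep shrinks the domain by $O(\epsilon)$, so for small $c_*$ the iterates are defined on $\Omega_{2s_0}$.

For $s\le s_0$, the function $z\mapsto z^kD_z\Phi(x)$ is holomorphic for $|z|\le cs$. It is bounded there by $C\sup_{|y-x|\le s}|\Phi(y)|$, and its Taylor series begins with $z^kD\Phi(x)$. Cauchy's estimates give

$$
|(D_\epsilon-D)\Phi(x)|\le C\epsilon s^{-k-1}\sup_{|y-x|\le s}|\Phi(y)|,\qquad C\epsilon\le s\le s_0. \tag{3.3}
$$

On the range of $J$ we have $JD=1$, so there

$$
1-J\mathcal L=G,\qquad G=J(W+D-D_\epsilon).
$$

To estimate $G^j$, weight the supremum norm by $\exp(-j\sum_i|x_i-x_i^0|)$. Each integration then gains a factor $1/j$. Pass from $\Omega_{2s_0}$ to $\Omega_{s_0}$ in $j$ steps of width $s=s_0/j$. Over this distance the weight changes by a bounded factor. By (3.3), each application of $G$ therefore costs at most $Cj^{-k}(w^k+\epsilon j^{k+1})$. Removing the weight costs $e^{Cj}$, so

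$$
|G^j\Phi|_{s_0}\le\left[C(w/j)^k+C\epsilon j\right]^j|\Phi|_{2s_0}. \tag{3.4}
$$

Choose $c_*$ so that $C\epsilon j\le e^{-2}/2$. The factor in (3.4) is then always at most $e^{Cw}$, and it is at most $e^{-2j}$ for $j\ge Cw$.

The increments $\Delta_j=\Phi_{j+1}-\Phi_j$ satisfy $\Delta_j=G^j\Delta_0$, with $|\Delta_0|_{2s_0}\le Cw^k\|\Phi_0\|$. This gives the stated bounds for $\Delta_j$ on $\Omega_{s_0}$. They pass to $\mathcal L\Phi_j=-D\Delta_j$ by Cauchy's estimate. The last claim follows from $\Phi-\Phi_j=G^j(\Phi-\Phi_0)$. ∎

### B. Two-dimensional case

For $\gamma=0$, Taylor expansion of the left side of (2.2) gives

$$
\frac{16\delta_\mu^2\delta_\tau}{\sqrt\tau}\left[4\tau\,\partial_\mu\partial_\tau\Psi+\mu\,\partial_\mu^2\Psi+2\,\partial_\mu\Psi+O(\epsilon^2)\right].
$$

Introduce

$$
u=\ln\mu-\tfrac14\ln\tau,\qquad v=\tfrac14\ln\tau,\qquad \Psi=\tau^{-1/4}\Phi.
$$

Then $\mu\partial_\mu=\partial_u$ and $4\tau\partial_\tau=\partial_v-\partial_u$. Multiplying (2.2) by $\mu\tau^{3/4}/(16\delta_\mu^2\delta_\tau)$ puts it exactly in the form $\mathcal L\Phi=(D_\epsilon-W)\Phi=0$, with

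$$
D=\partial_u\partial_v,\qquad W=\frac{\gamma^2\mu^2\sqrt\tau\,C_0}{4\delta_\tau}+\frac{\mu\sqrt\tau\,\mathcal H}{16}.
$$

Thus Lemma 1 applies with $J=\int_{u^0}^u\int_{v^0}^v$. The data are the values of $\Phi$ on the lines $u=u^0$ and $v=v^0$.

Let $K$ be any compact rectangle in $(u,v)$, or any compact interval in the isotropic case, containing the base point. Let $I_N$ be interpolation of degree $N$ in each variable at the Chebyshev points of $K$. The numerical method is

$$
\boxed{\ \Phi^N_0=\Phi_0,\qquad \Phi^N_{j+1}=\Phi^N_j-J\,I_N\,\mathcal L\,\Phi^N_j.\ } \tag{3.5}
$$

Every iterate is the seed plus a polynomial, so it can be evaluated wherever the stencil requires. A sweep takes $O(N^4)$ arithmetic operations and function evaluations.

Let $B_\omega$ be the product of the ellipses $\{\cos\theta:|\mathrm{Im}\,\theta|<\omega\}$, scaled to $K$. We take $\Omega=B_\omega$, with $\omega$ and $s_0$ small enough for the hypotheses of Lemma 1.

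In units of $(2\delta_\mu,2\delta_\tau)$, the stencil of (2.2) is a hexagon together with its centre. It has four *diagonal* corners $(\pm1,\pm1)$ and two *horizontal* corners $(\pm2,0)$. The last part of the theorem uses the following condition.

**(H)** On the part of the curve $r=1$ near $K$, we have $dr\ne0$, and one fixed corner $n=n^*$ maximises $n_1a\,\partial_\mu r+n_2b\,\partial_\tau r$ at every point. Ties are allowed.

If $r\propto\mu^{A_1}\tau^{A_2}$ is not constant, then $(a\partial_\mu r,b\partial_\tau r)=(a/\mu)(A_1,4A_2)$ on $r=1$. This direction is constant, so (H) holds.

**Theorem 1.** *Fix any analytic refinement and the domains above. There are $C,c,\zeta>0$, independent of $W$, such that the following hold whenever*

$$
Cw\le m\le c/\epsilon,\qquad N\ge Cm\ln m.
$$

*(a) On $K$, $|\mathcal L\Phi^N_m|\le Ce^{-m}\|\Phi_0\|$. Every holomorphic exact solution $\Phi$ with the same data obeys $|\Phi-\Phi_m^N|\le Ce^{-m}(\|\Phi\|+\|\Phi_0\|)$ on $K$.*

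*(b) For the Schwarzschild interior there are smooth functions $\Phi^\pm$, independent of $m$ and $N$, with*

$$
\sup_K|\Phi^\pm-\Phi^N_m|\le Ce^{-m}\|\Phi_0\|. \tag{3.6}
$$

*Here $\Phi^-$ is an exact solution on $K\cap\{r\le1+\zeta\}$, and $\Phi^+$ is an exact solution on $K\cap\{r\ge1-\zeta\}$.*

*(c) A single smooth exact solution on all of $K$ satisfies (3.6) in the isotropic model, when $r-1$ does not change sign on $K$, and when (H) holds. This includes every power-law refinement.*

*Proof of (a).* Let $F$ be holomorphic with $|F|\le1$ on $B_\omega$. Its Chebyshev coefficients are at most $2^de^{-\omega|n|}$, where $|n|$ is the total degree. The corresponding Chebyshev polynomials are at most $e^{\omega'|n|}$ on $B_{\omega'}$. In each variable, $I_N$ fixes those of degree at most $N$ and replaces the others by Chebyshev polynomials of lower degree [15]. Hence on $B_{\omega'}$, for $\omega'<\omega$,

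$$
|I_NF|\le C(\omega-\omega')^{-2},\qquad |F-I_NF|\le C(\omega-\omega')^{-2}e^{-N(\omega-\omega')}.
$$

The difference $Z_j=\Phi_j^N-\Phi_j$ satisfies $Z_0=0$ and

$$
Z_{j+1}=Z_j-JI_N\mathcal LZ_j+J(1-I_N)\mathcal L\Phi_j.
$$

By Lemma 1, the last term is at most $e^{Cm-N\omega/2}\|\Phi_0\|$ on $B_{\omega/2}$. Reduce the ellipse parameter from $\omega/2$ to $\omega/4$ in $2m$ equal steps, used alternately for $\mathcal L$ and for $I_N$. Since $w\le m\le c/\epsilon$, each of these operators costs at most $Cm^2$. Thus on $B_{\omega/4}$,

$$
|Z_m|\le(Cm^4)^me^{-N\omega/2}\|\Phi_0\|\le e^{-2m}\|\Phi_0\|. \tag{3.7}
$$

It follows that $|\mathcal LZ_m|\le Cm^2e^{-2m}\|\Phi_0\|$ on $K$. Lemma 1 now gives (a). ∎

Parts (b) and (c) are proved in Sec. IV C. We first note what the theorem provides.

*Cost.* For fixed $\gamma$ and $\mathcal H$, accuracy $e^{-m}$ costs $O(m^5\ln^4m)$ operations. Any power of $\epsilon$ is therefore reached at a cost polynomial in $\ln(1/\epsilon)$. Stepping through the two-dimensional lattice visits of order $\epsilon^{-2}$ sites.

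*Range.* Since $\|e^{i\xi\cdot x}\|\le e^{C|\xi|}$, the bound covers wavelengths down to a fixed number of lattice cells. In the vacuum large-triad limit of Sec. II, $\epsilon w=O(L^{-A})$. The theorem thus applies there for every $A>0$.

*Optimality.* For a constant step and $\mathcal H=0$, the function $1-\cos[\pi(\mu-\mu^0)/2\tilde\mu]$ solves (2.1). It has zero data and norm at most $e^{C/\epsilon}$. Solutions of norm at most one with the same data can therefore differ by $e^{-C/\epsilon}$. The limiting accuracy in (a) is optimal up to the constant in the exponent.

## IV. Stability of the Schwarzschild interior

### A. Validity of the von Neumann test

The growing solution (3.1) oscillates on the scale $\epsilon^2$. We exclude such oscillations by using a Gevrey norm. Fix $1<\sigma<2$ and put

$$
[f]_\rho(x)=\sum_{j\ge0}\frac{\rho^j\,|\nabla^jf(x)|}{j!^\sigma},\qquad \|f\|_\rho=\sup_x\,[f]_\rho(x),
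$$

where $|\nabla^jf|$ is the norm of the derivative as a multilinear map. This class contains compactly supported cut-offs. For small $\rho$, the norm of a holomorphic function is controlled by its supremum on a complex neighbourhood. We need three inequalities:

$$
[fg]_\rho\le[f]_\rho[g]_\rho,\qquad [\partial_if]_\rho\le\rho^{-1}\epsilon^{-\sigma}[f]_{\rho e^\epsilon}, \tag{4.1}
$$

$$
[f\circ\phi]_\rho(x)\le[f]_{\tilde\rho}(\phi(x)),\qquad \tilde\rho=\sum_{j\ge1}\frac{\rho^j|\nabla^j\phi(x)|}{j!^\sigma}. \tag{4.2}
$$

The first is Leibniz's rule, and the second follows from $j^\sigma e^{-j\epsilon}\le\epsilon^{-\sigma}$. The third follows from Faà di Bruno's formula and the inequality $(j_1+\dots+j_i)!\ge i!\,j_1!\cdots j_i!$ for positive integers.

On a bounded open set $U\subset\mathbb R^d$ containing the compact set $K$, consider

$$
\mathcal C\psi(x)=\sum_{n\in\mathcal S}c_n(x)\,\psi(\phi_n(x)),\qquad \phi_n(x)=x+\epsilon E(x)n+O(\epsilon^2).
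$$

The stencil $\mathcal S\subset\mathbb Z^d$ is finite, and the maps $\phi_n$ are real-analytic in $(x,\epsilon)$. The coefficients may depend on $\epsilon$. We assume that they are bounded in a fixed Gevrey norm, and that $|c_n-c_n^0|\le\nu$ for fixed continuous functions $c_n^0$.

Choose a *pivot* $p\in\mathcal S$ with $c_p^0\ne0$. Choose also an affine time function $t$, with $0\le t\le T$ on $U$, such that $dt(El)>0$ for every *delay* $l=p-n$, $n\ne p$.

*Marching* means solving $\mathcal C\psi=f$ for the pivot value, starting from zero. To keep the process inside $U$, take a Gevrey cut-off $0\le\chi\le1$, compactly supported in $U$ and equal to $1$ near $K$. Take an integer linear form $\deg$ that is positive on the delays; a multiple of a rational approximation to $dt(E\,\cdot)$ at one point will do. The marching equation is

$$
\psi=g+\sum_lq_l\;\psi\circ\pi_l, \tag{4.3}
$$

where

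$$
\pi_l=\phi_{p-l}\circ\phi_p^{-1},\qquad q_l=-\chi^{\deg l}\,\frac{c_{p-l}}{c_p}\circ\phi_p^{-1},\qquad g=\chi\,\frac f{c_p}\circ\phi_p^{-1}.
$$

Each $\pi_l$ lowers $t$ by at least $c\epsilon$. Iteration of (4.3) therefore ends after $O(1/\epsilon)$ steps and gives a unique $\psi$, the *response* to $f$. It satisfies $\mathcal C\psi=f$ on $K$.

The frozen symbol is $P_x(z)=\sum c_n^0(x)z^n$. Write $E_i$ for the columns of $E$. We say that **V($\eta$)** holds if

$$
P_x(z)\ne0\quad\text{whenever } x\in U \text{ and } \ln|z_i|=s\,dt(E_i(x))\ \ (i=1,\dots,d),\ \ s\ge\eta.
$$

The von Neumann condition for this marching direction is that V($\eta$) hold for every $\eta>0$.

**Theorem 2.** *Assume V($\eta$) for some $\eta>0$. For each $\rho>0$ there are $\rho',C>0$ such that, for all sufficiently small $\epsilon$ and $\nu$, the response satisfies*

$$
\|\psi\|_{\rho'}\le Ce^{\eta T/\epsilon}\|f\|_\rho.
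$$

*Proof.* We first invert the frozen equation approximately. Fix $y\in\operatorname{supp}\chi$, and put

$$
q_l^0=-\chi(y)^{\deg l}\,\frac{c_{p-l}^0(y)}{c_p^0(y)},\qquad q^0(z)=\sum_lq_l^0z^{-l}.
$$

Give a series $R=\sum R_hz^{-h}$ the norm $|R|_y=\sum|R_h|e^{-\eta\,dt(E(y)h)}$, where $h$ runs over sums of delays, including $0$.

The formal series $(1-q^0)^{-1}$ has finite norm. To see this, first replace $\chi(y)$ by $1$. By V($\eta$), the function $c_p^0z^p/P_y(z)$ is holomorphic on a connected Reinhardt domain containing all the tori with $s\ge\eta$. Its Laurent series converges absolutely there, and for large $s$ it is the geometric series in $q^0$. Restoring $\chi(y)$ multiplies the coefficient of $z^{-h}$ by $\chi(y)^{\deg h}\le1$.

Truncating the series gives a finite sum $Q$ with

$$
Q(1-q^0)=1-R,\qquad |R|_y<\tfrac14.
$$

By continuity the same $Q$ works near $y$. Finitely many choices of $Q$ therefore serve all of $\operatorname{supp}\chi$.

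We now apply $Q$ to the true equation. Put $\theta_h(x)=x-\epsilon E(x)h$. Compose (4.3) with $\theta_h$, multiply by $Q_h$ and sum. Near $y$ this gives the identity

$$
\begin{aligned}
\psi={}&\sum_hR_h\,\psi\circ\theta_h+\sum_hQ_h\,g\circ\theta_h
+\sum_{h,l}Q_h\,(q_l\circ\theta_h-q_l^0)\;\psi\circ\pi_l\circ\theta_h\\
&+\sum_{h,l}Q_h\,q_l^0\left(\psi\circ\pi_l\circ\theta_h-\psi\circ\theta_{h+l}\right).
\end{aligned}\tag{4.4}
$$

We estimate it in the norm

$$
\mathcal N(\psi)=\sup_xe^{-\eta t(x)/\epsilon}\,[\psi]_{\rho(x)}(x),\qquad \rho(x)=\rho_0e^{-\Lambda t(x)},\quad \rho_0\le\rho.
$$

Let $\Theta$ be any non-identity map in (4.4), or a convex combination of $\pi_l\circ\theta_h$ and $\theta_{h+l}$. It lowers $t$ by at least $c\epsilon$. In (4.2) it increases the radius by a factor at most $1+C\epsilon$, uniformly for small $\rho_0$. We can thus fix $\Lambda$, independently of $\rho_0$, so that

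$$
(1+C\epsilon)\,e^\epsilon\rho(y)\le\rho(\Theta(y)). \tag{4.5}
$$

In particular the operator in (4.3) is bounded for $\mathcal N$, so $\mathcal N(\psi)<\infty$.

Apply $e^{-\eta t(y)/\epsilon}[\,\cdot\,]_{\rho(y)}(y)$ to the four sums in (4.4).

1. Since $t(\theta_h(y))=t(y)-\epsilon\,dt(E(y)h)$, the first is at most $|R|_y\,\mathcal N(\psi)$.
2. The second is at most $C\mathcal N(g)$.
3. The third is at most $C(\epsilon+\nu+\rho_0)\mathcal N(\psi)$. Indeed $q_l\circ\theta_h-q_l^0$ has value $O(\epsilon+\nu)$ at $y$, and its derivatives contribute $O(\rho_0)$.
4. In the fourth, the two maps differ by $\epsilon^2$ times a bounded analytic function. Write the difference as an integral of $\nabla\psi$ along their convex combinations. Then (4.1), (4.2) and (4.5) bound it by $C\epsilon^{2-\sigma}\rho(y)^{-1}\mathcal N(\psi)$.

Taking the supremum over $y$, we obtain

$$
\mathcal N(\psi)\le C\mathcal N(g)+\left[\tfrac14+C(\epsilon+\nu+\rho_0)+C\epsilon^{2-\sigma}e^{\Lambda T}/\rho_0\right]\mathcal N(\psi).
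$$

Choose $\rho_0$ small, and then $\epsilon$ and $\nu$ small, so that the bracket is at most $1/2$. Since $\mathcal N(g)\le C\|f\|_\rho$ for small $\rho_0$, the theorem follows with $\rho'=\rho_0e^{-\Lambda T}$. ∎

The theorem fails for every $\sigma>2$. The solution (3.1) satisfies $[y^{-\lambda}]_\rho\le C\exp(C|\lambda|^{1/\sigma})\,|y^{-\lambda}|$, and $|\lambda|^{1/\sigma}=o(1/\epsilon)$ when $\sigma>2$. Switching this solution on with a cut-off gives a source whose response is larger than its norm by $e^{c/\epsilon}$. Yet V($\eta$) holds in that example for all $\eta>0$.

### B. The criterion for an arbitrary refinement

Take $\mathcal C=\epsilon^2\mathcal L$ in the coordinates $(\mu,\tau)$. Then $E=\mathrm{diag}(2a,2b)$ and $\nu=O(\epsilon+\epsilon^2w^2)$. Up to a positive factor, the symbol is

$$
P=(z_1-z_1^{-1})\left[(z_2-z_2^{-1})+r\,(z_1-z_1^{-1})\right]. \tag{4.6}
$$

For a diagonal pivot we use $t=p_2\tau+\kappa p_1\mu$, with a constant $\kappa>0$ such that $\kappa a\le b/2$. For a horizontal pivot we use $t=\pm\mu$. Additive constants in $t$ are understood. The evolution in $\tau$ used in Refs. [3, 4] has pivot $(1,1)$.

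**Lemma 2.** *For each $\eta>0$ there is $0<\zeta<1/2$ such that (4.6) satisfies V($\eta$) for the diagonal pivots if $r\le1+2\zeta$, and for the horizontal pivots if $r\ge1-2\zeta$.*

*Proof.* Put $\alpha_i=\big|\ln|z_i|\big|$. As the phase of $z_i$ varies, $z_i-z_i^{-1}$ traces a centred ellipse with real semi-axis $2\sinh\alpha_i$ and imaginary semi-axis $2\cosh\alpha_i$. In all cases $\alpha_1>0$, so the first factor of (4.6) is non-zero.

For a diagonal pivot, $\alpha_1\le\alpha_2/2$ and $\alpha_2\ge c\eta$. Both $\sinh\alpha_2/\sinh\alpha_1$ and $\cosh\alpha_2/\cosh\alpha_1$ then exceed $1+2\zeta$ for small $\zeta$. So $r(z_1-z_1^{-1})$ lies strictly inside the ellipse of $z_2$, and the bracket cannot vanish.

For a horizontal pivot, $\alpha_2=0$ and $\alpha_1\ge c\eta$. Then $z_2-z_2^{-1}\in[-2i,2i]$. This segment lies strictly inside the ellipse of $r(z_1-z_1^{-1})$, because $r\cosh\alpha_1>1$ for small $\zeta$. ∎

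The two marching directions are thus stable in complementary regions. Ref. [5] reported, for constant steps, that marching in $\mu$ also needs $r<1$. However, without the $\gamma$ term the quartic given there factorises as $(v^2-1)(v^2+\alpha v-1)$, with $\alpha$ imaginary and of maximal modulus $2/r$. Its roots are unimodular for all modes precisely when $r\ge1$.

**Theorem 3.** *Fix $\gamma$, $\mathcal H$ and an analytic refinement, and march with pivot $(1,1)$.*

*(i) If $r\le1$ on $U$, the response to $f$ is $O(e^{\eta/\epsilon}\|f\|_\rho)$ as $\epsilon\to0$, for all $\eta,\rho>0$.*

*(ii) If $r(x^0)>1$ at an interior point of $K$, then every neighbourhood of $x^0$ supports sources with $\|f\|_\rho\le Ce^{-c/\epsilon}$, for some $\rho>0$, whose response equals $1$ at $x^0$.*

*Proof.* Part (i) follows from Lemma 2 and Theorem 2.

For (ii) we build a growing WKB solution. At $x^0$, put $z_1=ie^{2\kappa as}$ and $z_2=-ie^{2bs}$. The bracket in (4.6) vanishes when

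$$
\frac{\cosh 2bs}{\cosh 2\kappa as}=r.
$$

For $s>0$ the left side increases from $1$ to $\infty$ with positive derivative. Hence there is a simple root $s>0$.

Use coordinates $t$ and $y=\mu-\mu^0$, both centred at $x^0$. Let $\xi$ be the real covector with $\xi(E_1)=\pi/2$ and $\xi(E_2)=-\pi/2$. The eikonal equation

$$
P_x\big(e^{dS(E_1)},e^{dS(E_2)}\big)=0
$$

holds at $x^0$ for $dS=s\,dt+i\xi$. Since the root is simple, the equation can be solved analytically for $\partial_tS$. The Cauchy–Kovalevskaya theorem gives a local holomorphic solution with $S(0,y)=i\xi_yy-y^2$. Near $x^0$,

$$
\operatorname{Re}S\le st/2-y^2\qquad\text{for } t\le0. \tag{4.7}
$$

The operator $e^{-S/\epsilon}\,\mathcal C\,e^{S/\epsilon}$ has coefficients $c_n\exp[(S\circ\phi_n-S)/\epsilon]$. They are holomorphic in $(x,\epsilon)$, and their sum vanishes at $\epsilon=0$. Divided by $\epsilon$, the operator therefore tends to a holomorphic vector field $X$ plus a multiplication operator. Simplicity of the root gives $Xt\ne0$.

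In holomorphic coordinates with $X=\partial_1$, apply Lemma 1 with $k=1$ and seed $1$. It gives a uniformly bounded amplitude $Y$, with $Y(x^0)=1$, such that

$$
|\mathcal C(e^{S/\epsilon}Y)|\le Ce^{(\operatorname{Re}S-c_*)/\epsilon}
$$

on a fixed complex neighbourhood. Shrink it so that $|S|<c_*/2$, and put $\psi=\chi_0e^{S/\epsilon}Y$. Here $\chi_0$ is a Gevrey cut-off of small support, equal to $1$ near $x^0$.

By (4.7) and compactness, there is $t_1>0$ such that $\operatorname{Re}S\le-c$ on a complex neighbourhood of the set where $\chi_0$ varies and $t\le2t_1$. Thus $\mathcal C\psi$ is exponentially small in Gevrey norm throughout $t\le2t_1$. Let $f$ be $\mathcal C\psi$ times a cut-off equal to $1$ for $t\le t_1$ and to $0$ for $t\ge2t_1$. Marching uses only earlier values of $t$, so the response to $f$ agrees with $\psi$ at $x^0$. ∎

The criterion concerns growth at a fixed rate per lattice step. It does not count the growth caused by the $\gamma^2$ term [3, 5], which is already present in the continuum equation.

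For $\delta_\mu=\epsilon\mu^{-A}$ and $\delta_\tau=\epsilon\tau^{-A}$, with $A\ge0$, the stable region is

$$
\mu/\tau\le4^{1/(1+A)}.
$$

At $A=0,1,2$ this gives $4$, $2$ and $1.587\ldots$, which accounts for the values $4$, $2$ and $1.58$ found numerically in Ref. [4].

For the model $\delta_\mu=\mu_0\tau^{-1/2}$, $\delta_\tau=\tau_0\sqrt\tau/\mu$ of Ref. [2], $r=\tau_0/4\mu_0$ is constant. It is stable everywhere if $\tau_0\le4\mu_0$. Ref. [4] prints this model with the two step functions interchanged, which gives $r\propto\mu^2/\tau^2$. This is consistent with the growth reported there at large $\mu$ and small $\tau$.

### C. Exact solutions on both sides of the critical curve

*Proof of Theorem 1(b).* Let $U$ be a real neighbourhood of $K$, relatively compact in $\Omega$. Put $M=\lfloor c_*/\epsilon\rfloor$ and $f=\mathcal C\Phi_M$. By Lemma 1,

$$
\|f\|_\rho\le Ce^{-M}\|\Phi_0\|.
$$

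Choose $\eta$ with $\eta T\le c_*/8$ for all six time functions, and take $\zeta$ from Lemma 2. By adjusting the constants in the hypothesis $Cw\le m\le c/\epsilon$, we may assume that $m\le M/2$ and that $\epsilon,\nu$ are as small as Theorem 2 requires.

Choose positive Gevrey functions $r^\pm$ of $r$ such that:

- $r^-=r$ for $r\le1+\zeta$, and $r^-\le1+2\zeta$ everywhere;
- $r^+=r$ for $r\ge1-\zeta$, and $r^+\ge1-2\zeta$ everywhere.

Define $\mathcal C^\pm$ by multiplying the three coefficients of $\mathcal C$ with $n_2=0$ by $r^\pm/r$. Their symbols are (4.6) with $r^\pm$ in place of $r$. Theorem 2 therefore applies to $\mathcal C^-$ with any diagonal pivot, and to $\mathcal C^+$ with any horizontal pivot. It gives responses with

$$
\mathcal C^\pm\psi^\pm=f\ \text{ on }K,\qquad |\psi^\pm|\le Ce^{-M/2}\|\Phi_0\|.
$$

The functions $\Phi^\pm=\Phi_M-\psi^\pm$ solve the constraint at all points of $K$ where $r^\pm=r$. Lemma 1 gives $|\Phi_M-\Phi_m|\le Ce^{-m}\|\Phi_0\|$. Together with (3.7), this proves (3.6). ∎

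*Proof of Theorem 1(c).* In the isotropic model the symbol is $z-2+z^{-1}$. It satisfies V($\eta$) for every $\eta>0$, so the preceding argument applies to $\mathcal C$ itself. If $r-1$ does not change sign on $K$, one of $\Phi^\pm$ suffices.

Now assume (H), with $U$ small enough that it holds there. Suppose first that $n^*$ is diagonal. Let $\psi_1$ be the response of $\mathcal C^+$ to $f$. The remaining defect

$$
f_1=(\mathcal C^+-\mathcal C)\psi_1
$$

is supported in $r\le1-\zeta$. Let $\psi_2$ be the response of $\mathcal C^-$ to $f_1$, with pivot $p=-n^*$. We claim that $\psi_2$ is supported in $r\le1+C\epsilon$.

The stencil is centrally symmetric, so $p$ minimises $dr(En)$ on the curve $r=1$. Hence $dr(El)\le0$ there for every delay $l$. Since $dr\ne0$ on that curve,

$$
dr(El)\le C|r-1|\qquad\text{on }\operatorname{supp}\chi.
$$

By (4.3), any point where $\psi_2\ne0$ is reached from the support of the source by $O(1/\epsilon)$ steps within $\operatorname{supp}\chi$. Each step has the form $x\mapsto x+\epsilon E(x)l+O(\epsilon^2)$. Along such a chain, $\varrho=\max(r-1,0)$ starts at zero and obeys

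$$
\varrho_{i+1}\le(1+C\epsilon)\varrho_i+C\epsilon^2.
$$

Thus $\varrho\le C\epsilon$ throughout, which proves the claim.

The coefficients of $\mathcal C^--\mathcal C$ vanish for $r\le1+\zeta$. For small $\epsilon$ it follows that $\mathcal C\psi_2=\mathcal C^-\psi_2$, and on $K$,

$$
\mathcal C(\psi_1+\psi_2)=(f-f_1)+f_1=f.
$$

Two applications of Theorem 2 give

$$
|\psi_1+\psi_2|\le Ce^{c_*/4\epsilon-M}\|\Phi_0\|\le Ce^{-M/2}\|\Phi_0\|.
$$

Hence $\Phi_M-\psi_1-\psi_2$ is an exact solution on $K$ satisfying (3.6).

If $n^*$ is horizontal, exchange the roles of $\mathcal C^\pm$, use the pivot $n^*$ in the second stage, and replace $r-1$ by $1-r$. ∎

The data of these exact solutions differ from the prescribed ones by $O(e^{-c/\epsilon}\|\Phi_0\|)$. This is compatible with Theorem 3(ii): the growing modes exist, but the construction does not excite them.

## V. Propagation of the wave-function

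Ref. [4] observed that wave-packets drift towards larger $\mu$, and attributed this to discreteness. Ref. [6] obtained an advection speed $\mu/4\tau$ from a formal continuum limit with constant steps. We can now establish the motion for exact solutions with refinement.

Take $\gamma=\mathcal H=0$, as in those discussions, and an analytic seed $\Phi_0=F(u)$. The left side of (2.2) is odd in $\epsilon$, so

$$
D_\epsilon=\partial_u\partial_v+\epsilon^2D^{(2)}+O(\epsilon^4).
$$

Hence $\Delta_0=-\epsilon^2JD^{(2)}F+O(\epsilon^4)$ and $\Delta_1=G\Delta_0=O(\epsilon^4)$. By (3.4) the later increments also sum to $O(\epsilon^4)$. The exact solutions of Theorem 1 therefore satisfy, uniformly on $K$,

$$
\Psi=\tau^{-1/4}\left[F\!\left(\ln\frac{\mu}{\tau^{1/4}}\right)-\epsilon^2JD^{(2)}F\right]+O(\epsilon^4).
$$

At leading order the packet follows $\mu\propto\tau^{1/4}$ for every refinement, so the drift survives the continuum limit. At the two positions compared in Ref. [4], $(800,200)$ and $(800,5000)$, its slope is $1$ and $0.04$. This accounts for the drift being visible only at the first.

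Discreteness enters through $D^{(2)}$. Expanding (4.6) to fourth order in $\ln z_i$ gives

$$
\epsilon^2D^{(2)}F=\frac{2\delta_\mu^2}{3\mu^2}\,(1-r^2)\,F''''+\text{terms with fewer derivatives of }F.
$$

The leading lattice effect on a narrow packet is thus a dispersion, which changes sign on the critical curve.

## VI. Conclusions

We have given a solver for lattice-refined constraints whose distance from exact solutions is bounded over the whole computational region. It captures the lattice corrections to all orders, and it converges where stepping in $\tau$ is unstable. We have also shown that the von Neumann test is valid for variable steps in Gevrey classes of index below $2$, and can fail above $2$. For the Schwarzschild interior the resulting criterion is $\mu\delta_\tau\le4\tau\delta_\mu$.

For all power-law refinements, exact pre-classical solutions extend across the unstable region. The instability makes evolution in $\tau$ exponentially sensitive to perturbations, but it does not remove these solutions.

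The results concern analytic data on compact regions away from $\mu=0$ and $\tau=0$, and do not address normalisability in a physical inner product. The operation count assumes exact arithmetic, the constants have not been evaluated, and we report no implementation. When the critical curve violates (H), we obtain exact solutions on two overlapping regions. Whether they can always be replaced by a single solution remains open.
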